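\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\id}{\mathrm{id}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\bfB}{\mathbf{B}}

\title[Dualizability and index for arbitrary centers]{Dualizability and index for von Neumann algebras with arbitrary centers}
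\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Bartels, Douglas and Henriques that the Haagerup
$L^2$-space is a functor on the category of all von Neumann algebras and finite
homomorphisms. We show that Connes fusion is a functor as well, and that the
finite homomorphisms are exactly those along which the two constructions can be
made functorial together. The proof rests on a canonical normalization of duals
that assumes nothing about centers. It also yields an additive and
multiplicative dimension operator, whose squared norm is the minimal index.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bimodules between von Neumann algebras are composed by Connes fusion
$\boxtimes$, and the unit for this operation is the standard form $L^2A$
\cite{Haagerup}. A bimodule ${}_AH_B$ is \emph{dualizable} if there are a
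bimodule ${}_B\bar H_A$ and bimodule maps
\begin{equation}\label{eq:RS}
R:L^2A\to H\boxtimes_B\bar H,\qquad S:L^2B\to\bar H\boxtimes_AH
\end{equation}
such that
\begin{equation}\label{eq:zigzag}
(R^*\otimes1)(1\otimes S)=1_H,\qquad (S^*\otimes1)(1\otimes R)=1_{\bar H}.
\end{equation}
A homomorphism $f:A\to B$ is \emph{finite} if ${}_AL^2B_B$ is dualizable. For a
subfactor, this means that the index is finite.

The maps $R$ and $S$ are far from unique. For factors, Longo and Roberts
\cite{LR} singled out a preferred choice. Bartels, Douglas and Henriques
\cite{BDH} did the same for algebras with finite-dimensional centers, and deduced
that the $L^2$-space and Connes fusion are functorial for finite homomorphisms
between such algebras. Henriques and Penneys \cite[Section 4.2]{HP} observed that
these results carry over to atomic centers. The normalization in \cite{BDH} is
expressed through minimal central projections, so it has no meaning when a center
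is diffuse. It is conjectured in \cite[Conjecture 6.17]{BDH} that the $L^2$-space
is functorial nonetheless. We prove this conjecture.

\begin{theorem*}
The assignment $A\mapsto L^2A$ is a symmetric monoidal functor from the category
of all von Neumann algebras and finite homomorphisms to the category of Hilbert
spaces and bounded linear maps. It extends the functor of \cite{BDH}.
\end{theorem*}

\noindent
No separability assumption is made. In Theorem \ref{thm:unique} we characterize
this functor by three properties.

The conjecture does not mention Connes fusion. For the two constructions taken
together, we determine the exact range of functoriality.

\begin{theorem*}
The assignment $(H,A,K)\mapsto H\boxtimes_AK$ is a functor with respect to finite
homomorphisms between arbitrary von Neumann algebras, and the unit and
associativity isomorphisms are natural. Conversely, if the $L^2$-space and Connes
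fusion extend to functors on some category of homomorphisms, with natural unit
isomorphisms, then every homomorphism in that category is finite.
\end{theorem*}

\noindent
Orendain \cite{Orendain} has constructed formal extensions of both functors to
inclusions of factors of infinite index. By the converse above, no extension of
this kind can be realized by bounded maps between the usual Hilbert spaces.

Both theorems come from a normalization of \eqref{eq:RS} that works for every
dualizable bimodule. The obstacle is that $R^*R$ lies in $Z(A)$ while $S^*S$ lies
in $Z(B)$, so that the two cannot be compared. We show that $H$ is always a
\emph{finite} direct sum of bimodules on which the two centers act through the
same algebra, and we make the comparison there. The resulting normalized dual is
unique up to unique unitary isomorphism and is compatible with fusion. The
closest earlier work is that of Zito \cite{Zito}, who studied standard solutions
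of \eqref{eq:zigzag} in 2-$C^*$-categories with non-simple units under an
additional hypothesis; our balanced bimodules are modeled on his centrally
balanced 1-arrows. The existence of a functorial notion of standard solution for
general centers is listed as open in \cite[Section 2.1]{GY}.

The normalization also tells us what becomes of the matrix of statistical
dimensions.

\begin{theorem*}
Every dualizable bimodule ${}_AH_B$ has a canonical bounded operator
$D_H:L^2(Z(B))\to L^2(Z(A))$, which is the matrix of statistical dimensions when
the centers are finite-dimensional. It satisfies
\[
D_{H\oplus K}=D_H+D_K,\qquad D_{H\boxtimes K}=D_HD_K.
\]
The minimal index of a finite inclusion $A\subset B$ is $\|D_H\|^2$, where
$H={}_AL^2B_B$.
\end{theorem*}

\noindent
For finite-dimensional centers, the index formula is due to Giorgetti and Longo
\cite{GL}, who proposed the study of arbitrary centers. Minimal expectations for
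atomic centers were analyzed by Fidaleo and Isola \cite{FI}, and their existence
in general is due to Jolissaint \cite{Jolissaint}. Minimal expectations are in
general neither unique \cite{FI} nor stable under composition \cite{GL}, so they
cannot be used to define the functor $L^2$.

\subsection*{Outlook}
Taken by itself, the functor $L^2$ extends further than conjectured. We extend it
to a category that contains some homomorphisms of infinite index, such as
$\ell^\infty\to\bfB(\ell^2)$, and we show that it does not extend to all
homomorphisms. We do not determine whether $L^2$ alone has a largest domain.

\subsection*{Outline}
Section \ref{sec:prelim} collects standard facts. Normalized duals are
constructed in section \ref{sec:dual}, and the operator $D_H$ in section
\ref{sec:dim}. Section \ref{sec:functor}, which does not depend on section
\ref{sec:dim}, contains the functoriality theorems. In section \ref{sec:index} we
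compute the minimal index and characterize the functor $L^2$.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Von Neumann algebras and bimodules}
Homomorphisms are normal and unital, but need not be injective. Maps between
modules are bounded. We write $\otimes$ for the fusion of maps, and suppress the
unit and associativity isomorphisms. Every module is a direct summand of a
multiple of the standard one \cite[Proposition 2.3]{BDH}.

For a bimodule ${}_AH_B$, let $\End(H_B)$ be the algebra of right $B$-linear
endomorphisms and $\End(H)$ the subalgebra of bimodule endomorphisms. Thus
$\End(L^2A_A)=A$ and $\End(L^2A)=Z(A)$. The centers $Z(A)$ and $Z(B)$ act on $H$
by central elements of $\End(H)$. We use the same letter for an element and for
its action, and write ``$a=b$ on $H$'' when two elements act in the same way.

\subsection*{The $L^2$-space}
Let $\sqrt\phi$ be the vector in the positive cone of $L^2A$ that represents a
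positive normal functional $\phi$. These vectors span $L^2A$. For a projection
$p$ we identify $L^2(pAp)$ with $pL^2(A)p$ \cite[Lemma 2.6]{Haagerup}. If
$\phi_1,\dots,\phi_n$ have orthogonal supports, then
$\sqrt{\sum\phi_i}=\sum\sqrt{\phi_i}$.

\begin{lemma}\label{lem:V}
Let $f:A\to B$ be a homomorphism, and let $T:B\to A$ be faithful, normal,
completely positive and $A$-$A$-bilinear. Then
$\sqrt\phi\mapsto\sqrt{\phi\circ T}$ extends to a bounded $A$-$A$-bilinear map
$V_T:L^2A\to L^2B$ with $V_T^*bV_T=T(b)$. The vectors $bV_T\xi$ span a dense
subspace of $L^2B$.
\end{lemma}

\begin{proof}
The element $T(1)$ is central, and its support $e$ satisfies $\ker f=(1-e)A$.
Since $0\le T(b)\le\|b\|T(1)$ for $b\ge0$, we have $T=T(1)E$ for a faithful normal
conditional expectation $E:B\to eA\cong f(A)$. The existence of the bilinear
isometry $V_E$, with $V_E^*bV_E=E(b)$, is a standard consequence of Takesaki's
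theorem \cite[Theorem IX.4.2]{Takesaki}: for a faithful normal semifinite weight
$\omega$ on $eA$, the GNS space of $\omega$ embeds in that of $\omega\circ E$,
compatibly with the modular conjugations and the positive cones. Put
$V_T=V_ET(1)^{1/2}$.

The closed span of the vectors $bV_T\xi$ is $L^2(B)q$ for some projection
$q\in B$. Then $\phi(T(1-q))=\|\sqrt{\phi\circ T}\,(1-q)\|^2=0$ for all $\phi$,
and so $q=1$.
\end{proof}

A normal, possibly non-unital, $*$-homomorphism $\theta:Z'\to Z$ of commutative
von Neumann algebras is a \emph{partial isomorphism} if its image is a direct
summand of $Z$. It identifies a summand of $Z'$ with a summand of $Z$, and so
induces a partial isometry $U_\theta:L^2Z'\to L^2Z$. We have
$U_{\theta\theta'}=U_\theta U_{\theta'}$ and $U_\theta z=\theta(z)U_\theta$.

\subsection*{Duals}
By a \emph{dual} of ${}_AH_B$ we mean any triple $(\bar H,R,S)$ satisfying
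\eqref{eq:zigzag}. (In \cite{BDH} the word includes a normalization.) We use the
following formal facts.
\begin{enumerate}
\item[(D1)] Every bimodule map $L^2A\to H\boxtimes_B\bar H$ equals
$(y\otimes1)R$ for a unique $y\in\End(H)$, and equals $(1\otimes v)R$ for a unique
$v\in\End(\bar H)$. The map $S$ is determined by $R$.
\item[(D2)] If $y\in\End(H)$ is invertible, then
$(\bar H,(y\otimes1)R,(1\otimes y^{*-1})S)$ is a dual, called the \emph{twist} by
$y$. Any other dual has $R'=(1\otimes v)R$ for a unique invertible
$v:\bar H\to\bar H'$. By polar decomposition of $v$, it is unitarily isomorphic to
a twist.
\item[(D3)] Direct summands of dualizable bimodules are dualizable, because
idempotents split. A finite direct sum of duals is a dual of the direct sum. If
$(\bar K,\tilde R,\tilde S)$ is a dual of ${}_BK_C$, then $H\boxtimes_BK$ has the
\emph{composite dual}
$(\bar K\boxtimes_B\bar H,(1\otimes\tilde R\otimes1)R,(1\otimes S\otimes1)\tilde S)$.
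\end{enumerate}

A dual determines three normal completely positive maps:
\begin{align*}
T&:\End(H_B)\to A, & T(x)&=R^*(x\otimes1)R,\\
\varphi&:\End(H)\to Z(A), & \varphi(x)&=R^*(x\otimes1)R,\\
\psi&:\End(H)\to Z(B), & \psi(x)&=S^*(1\otimes x)S.
\end{align*}
They are bilinear over $A$, $Z(A)$ and $Z(B)$, respectively. The twist by $y$
replaces $T(x)$ by $T(y^*xy)$, and $\psi(x)$ by $\psi(y^{-1}xy^{*-1})$. All three
maps are faithful, by the following well-known form of the Pimsner--Popa
inequality \cite{LR,Zito}.

\begin{lemma}\label{lem:PP}
The map $x\mapsto\|S\|^2T(x)-x$ on $\End(H_B)$ is completely positive. For
positive $x\in\End(H)$, we have $x\le\|S\|^2\varphi(x)$ and $x\le\|R\|^2\psi(x)$
on $H$.
\end{lemma}

\begin{proof}
By \eqref{eq:zigzag} we have $x=(R^*\otimes1)(x\otimes SS^*)(R\otimes1)$, and so
\[
\|S\|^2T(x)-x=(R^*\otimes1)\big(x\otimes(\|S\|^2-SS^*)\big)(R\otimes1).
\]
The last inequality follows in the same way from
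$x=(1\otimes S^*)(RR^*\otimes x)(1\otimes S)$.
\end{proof}

\section{Normalized duals}\label{sec:dual}

\begin{definition}
A projection $p\in\End(H)$ is \emph{balanced} if $Z(A)p=Z(B)p$. It is
\emph{simple} if $p\End(H)p=Z(A)p=Z(B)p$. The bimodule $H$ is balanced, or simple,
if $1_H$ is.
\end{definition}

Both properties pass to subprojections. The central support $z$ of a balanced
projection $p$ is balanced, since $(a-b)p=0$ implies $(a-b)z=0$ for $a\in Z(A)$
and $b\in Z(B)$. Between factors, a non-zero bimodule is simple if and only if it
is irreducible.

The next lemma is a version of the classical fact that the relative commutant of
a finite index inclusion is of bounded type over the centers; compare
\cite{BaDeHa,Popa}.

\begin{lemma}\label{lem:thin}
Let $M$ be a von Neumann algebra and $Z$ a unital von Neumann subalgebra of its
center. Let $\tau:M\to Z$ be positive and $Z$-linear, with $x\le\tau(x)$ for all
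$x\ge0$. Then $1$ is a finite sum of orthogonal projections $p_i$ with
$p_iMp_i=Zp_i$.
\end{lemma}

\begin{proof}
For a projection $p$, let $s(p)$ be the smallest projection of $Z$ above it. If
$e$ is the spectral projection of $\tau(p)$ for $[0,1-\varepsilon]$, then
$ep\le e\tau(p)\le1-\varepsilon$, and so $ep=0$. Hence $\tau(p)\ge s(p)$. It
follows that, for orthogonal projections $q_1,\dots,q_n$,
\begin{equation}\label{eq:count}
s(q_1)\cdots s(q_n)\ne0\quad\Longrightarrow\quad n\le\|\tau(1)\|.
\end{equation}

Call $p$ \emph{thin} if $pMp=Zp$. We claim that every non-zero projection $p$
dominates a non-zero thin one. By \eqref{eq:count} there is a longest list of
orthogonal projections $q_1,\dots,q_n\le p$ that have the same non-zero support in
$Z$. If $q_1$ is not thin, there is a projection $r\le q_1$ outside $Zq_1$. Then
$r\ne s(r)q_1$, so $e=s(r)s(q_1-r)$ is non-zero. The projections
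$er,\,e(q_1-r),\,eq_2,\dots,eq_n$ all have support $e$, which contradicts
maximality.

A sum of thin projections with orthogonal supports is thin. By Zorn's lemma, every
projection $p$ therefore dominates a thin projection $p'$ with $s(p')=s(p)$.
Define $p_k=(1-p_1-\dots-p_{k-1})'$ inductively. The supports $s(p_k)$ decrease,
so $p_k=0$ for $k>\|\tau(1)\|$ by \eqref{eq:count}. At that point
$1-p_1-\dots-p_{k-1}=0$.
\end{proof}

\begin{proposition}\label{prop:simple}
Every dualizable bimodule is a finite direct sum of simple dualizable bimodules.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:PP}, Lemma \ref{lem:thin} applies to $M=\End(H)$, the image of
$Z(A)$, and $\tau=\|S\|^2\varphi$. It gives projections $p_i$ with
$p_iMp_i=Z(A)p_i$. Apply it again to each $p_iMp_i$, with $Z=Z(B)p_i$ and
$\tau(x)=\|R\|^2\psi(x)p_i$. The resulting projections are simple, and their
ranges are dualizable by (D3).
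\end{proof}

\begin{definition}\label{def:normalized}
A dual of $H$ is \emph{normalized} if
\begin{equation}\label{eq:normalized}
\varphi(x)\,p=\psi(x)\,p
\end{equation}
for every balanced projection $p\in\End(H)$ and every $x\in p\End(H)p$.
\end{definition}

If $H$ is balanced, this just says that $\varphi(x)=\psi(x)$ on $H$ for all
$x\in\End(H)$.

\begin{lemma}\label{lem:simplecase}
Let $H$ be simple and dualizable. The element
$d_H=(\varphi(1)\psi(1))^{1/2}$ of $\End(H)$ does not depend on the dual. A dual
is normalized if and only if $\varphi(1)=\psi(1)=d_H$ on $H$, and such a dual
exists.
\end{lemma}

\begin{proof}
Every $x\in\End(H)$ comes from $Z(A)$ and also from $Z(B)$. So
$\varphi(x)=x\varphi(1)$ and $\psi(x)=x\psi(1)$ on $H$, which gives the criterion.
By Lemma \ref{lem:PP}, $\varphi(1)$ and $\psi(1)$ are invertible on $H$. The twist
by $y$ multiplies them by $|y|^2$ and $|y|^{-2}$. Hence their product is
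independent of the dual, by (D2), and the twist by $(\psi(1)/\varphi(1))^{1/4}$ is
normalized.
\end{proof}

\begin{lemma}\label{lem:sum}
A finite direct sum of normalized duals is normalized.
\end{lemma}

\begin{proof}
Let $H=\bigoplus H_i$, with projections $p_i$. For the direct sum dual we have
$\varphi(x)=\sum\varphi_i(x_i)$ and $\psi(x)=\sum\psi_i(x_i)$, where
$x_i=p_ixp_i$. Let $p$ be balanced, let $z$ be its central support, and let
$x\in p\End(H)p$. Fix $i$, and put $a=\varphi_i(x_i)$ and $b=\psi_i(x_i)$. It
suffices to show that $az=bz$.

The projection $zp_i\in\End(H_i)$ is balanced and supports $x_i$, so
$(a-b)zp_i=0$. The annihilator of $p_i$ in $Z:=Z(A)z=Z(B)z$ is $Zs$ for some
projection $s$, and it contains $(a-b)z$. Write $s=ez$ with $e\in Z(A)$. Then
$ex_i=sx_i=0$, so $ea=\varphi_i(ex_i)=0$, and thus $sa=0$. Writing $s$ in terms of
$Z(B)$ gives $sb=0$ in the same way. Therefore $(a-b)z=s(a-b)=0$.
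\end{proof}

\begin{theorem}\label{thm:normalized}
Every dualizable bimodule between von Neumann algebras has a normalized dual. It
is unique up to unique unitary isomorphism, and its maps $\varphi$ and $\psi$ are
traces.
\end{theorem}

\begin{proof}
Write $H=\bigoplus H_i$ with $H_i$ simple, and let $(\bar H,R,S)$ be a direct sum
of normalized duals of the $H_i$. It is normalized by Lemma \ref{lem:sum}.

We show that $\varphi$ is a trace; the argument for $\psi$ is symmetric. Expanding
in matrix entries, it suffices to show that $\varphi_i(x^*x)=\varphi_j(xx^*)$ for
every bimodule map $x:H_i\to H_j$. Let $e\in Z(A)$ be the smallest projection with
$ex=x$. As $H_i$ and $H_j$ are simple, the polar decomposition has the form
$x=au$, with $a\in eZ(A)$ positive and $u:eH_i\to eH_j$ unitary. Cutting down by
$e$ gives normalized duals of these two isomorphic simple bimodules, on which
$eZ(A)$ acts faithfully. Lemma \ref{lem:simplecase} gives
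$e\varphi_i(1)=e\varphi_j(1)$. Hence
\[
\varphi_i(x^*x)=a^2\varphi_i(1)=a^2\varphi_j(1)=\varphi_j(xx^*).
\]

Now let $(\bar H',R',S')$ be another normalized dual. By (D2), we may assume that
it is the twist by some $y$. With $h=yy^*$, the trace property gives
$\varphi'(x)=\varphi(xh)$ and $\psi'(x)=\psi(xh^{-1})$. Let $z$ be a balanced
central projection and put $x=(h-h^{-1})z$. Applying \eqref{eq:normalized} first
to the primed dual and then to the unprimed one, we get
\[
\varphi(xh)z=\psi(xh^{-1})z=\varphi(xh^{-1})z.
\]
Thus $\varphi(x^2)z=0$, and $x=0$ by Lemma \ref{lem:PP}. The central supports of
the $H_i$ are balanced and have supremum $1$. So $h=h^{-1}$, whence $h=1$ and
$\varphi'=\varphi$.

Let $v$ be the unique isomorphism with $R'=(1\otimes v)R$. By (D1) there is
$w\in\End(H)$ with $(1\otimes(v^*v-1))R=(w\otimes1)R$. Then
\[
\varphi(w^*w)=R^*\big(w^*\otimes(v^*v-1)\big)R=\varphi'(w^*)-\varphi(w^*)=0.
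\]
So $w=0$, and $v$ is unitary by (D1). It intertwines $S$ and $S'$ because these
are determined by $R$ and $R'$.
\end{proof}

From now on, $T_H$, $\varphi_H$ and $\psi_H$ denote the maps associated with a
normalized dual. They depend only on $H$. If $H=\bigoplus H_i$ with projections
$p_i$, then Lemma \ref{lem:sum} gives
\begin{equation}\label{eq:Tsum}
T_H(x)=\sum T_{H_i}(p_ixp_i),
\end{equation}
and likewise for $\varphi_H$ and $\psi_H$. The twist of a normalized dual by a
unitary $u$ is normalized, since $\varphi_H$ and $\psi_H$ are traces. Hence
$T_H(u^*xu)=T_H(x)$, and by linearity
\begin{equation}\label{eq:Ttrace}
T_H(xy)=T_H(yx)\qquad\text{for }x\in\End(H_B),\ y\in\End(H).
\end{equation}

\begin{remark}\label{rem:agree}
Suppose that the centers are finite-dimensional. If $p\in Z(A)$ and $q\in Z(B)$
are minimal projections, then $pq$ is balanced, and \eqref{eq:normalized} for $pq$
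is the normalization condition of \cite[Section 4]{BDH}. That condition also
determines the dual up to unitary isomorphism \cite[Theorem 4.22]{BDH}, so the two
notions coincide.
\end{remark}

\begin{theorem}\label{thm:composite}
The composite of two normalized duals is normalized. So is their external tensor
product.
\end{theorem}

\begin{proof}
Both operations distribute over direct sums. By Proposition \ref{prop:simple},
Lemma \ref{lem:sum} and uniqueness, we may therefore assume that the two bimodules
are simple.

Consider ${}_AH_B$ and ${}_BK_C$, with notation as in (D3). On $H\boxtimes_BK$,
the actions of $Z(A)$ and of $Z(C)$ both have the same image as the action of
$Z(B)$ in the middle. So $H\boxtimes_BK$ is balanced. For
$x\in\End(H\boxtimes_BK)$ put
\begin{align*}
x_1&=(1\otimes\tilde R^*)(x\otimes1)(1\otimes\tilde R)\in\End(H),\\
x_2&=(S^*\otimes1)(1\otimes x)(S\otimes1)\in\End(K).
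\end{align*}
The composite dual has $\varphi(x)=\varphi_H(x_1)$ and $\psi(x)=\psi_K(x_2)$. By
the interchange law, $\psi_H(x_1)$ and $\varphi_K(x_2)$ both equal
\[
b:=(S^*\otimes\tilde R^*)(1\otimes x\otimes1)(S\otimes\tilde R)\in Z(B).
\]
Now $\varphi(x)=b$ on $H$, and $b=\psi(x)$ on $K$. Hence $\varphi(x)=\psi(x)$ on
$H\boxtimes_BK$.

For the external product, $\End(H\otimes K)=\End(H)\,\bar\otimes\,\End(K)$ by the
commutation theorem. So $H\otimes K$ is simple, and the criterion of Lemma
\ref{lem:simplecase} applies to
$\varphi(1)=\varphi_H(1)\otimes\varphi_K(1)$ and
$\psi(1)=\psi_H(1)\otimes\psi_K(1)$.
\end{proof}

\section{The dimension operator}\label{sec:dim}

Lemma \ref{lem:V}, applied to $\varphi_H$ and $\psi_H$, gives maps from
$L^2(Z(A))$ and $L^2(Z(B))$ into $L^2(\End(H))$.

\begin{definition}
The \emph{dimension operator} of a dualizable bimodule ${}_AH_B$ is
\[
D_H:=V_{\varphi_H}^*V_{\psi_H}:L^2(Z(B))\to L^2(Z(A)).
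\]
Equivalently,
$\langle D_H\sqrt\nu,\sqrt\mu\,\rangle
=\langle\sqrt{\nu\circ\psi_H},\sqrt{\mu\circ\varphi_H}\,\rangle$.
\end{definition}

If $H$ is balanced, there is a partial isomorphism $\theta_H:Z(B)\to Z(A)$ that
sends $b$ to the unique element which equals $b$ on $H$ and is supported in the
summand of $Z(A)$ acting faithfully on $H$. The unit $\theta_H(1)$ of that summand
is the support of $\varphi_H(1)$.

\begin{proposition}\label{prop:D}
If $H$ is balanced, then $D_H=\varphi_H(1)\,U_{\theta_H}$. In general,
\[
D_{H\oplus K}=D_H+D_K\qquad\text{and}\qquad D_{H\boxtimes_BK}=D_HD_K.
\]
If the centers are finite-dimensional, $D_H$ is the matrix of statistical
dimensions of \cite[Section 5]{BDH}.
\end{proposition}

\begin{proof}
Let $H$ be balanced, and let $\lambda:Z(A)\to Z$ and $\rho:Z(B)\to Z$ be the two
actions, onto their common image $Z$. Put $\tau=\lambda\varphi_H=\rho\psi_H$. Then
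$V_{\varphi_H}=V_\tau U_\lambda$ and $V_{\psi_H}=V_\tau U_\rho$. Hence
$D_H=U_\lambda^*\tau(1)U_\rho=\varphi_H(1)U_{\theta_H}$.

By \eqref{eq:Tsum}, the vector $\sqrt{\mu\circ\varphi_{H\oplus K}}$ is the sum of
$\sqrt{\mu\circ\varphi_H}$ and $\sqrt{\mu\circ\varphi_K}$, which lie in the two
diagonal corners of $L^2(\End(H\oplus K))$. The same holds for $\psi$, and
additivity follows. The last assertion is then obtained by cutting $H$ by minimal
central projections.

For multiplicativity, we may now assume that $H$ and $K$ are balanced. Then so is
$L=H\boxtimes_BK$, and Theorem \ref{thm:composite} gives
\[
\varphi_L(1)=\varphi_H(\varphi_K(1))=\varphi_H(1)\,\theta_H(\varphi_K(1)).
\]
Taking supports, we get $\theta_L(1)=\theta_H\theta_K(1)$. As
$\theta_H\theta_K(c)=c$ on $L$ for all $c\in Z(C)$, it follows that
$\theta_L=\theta_H\theta_K$. Therefore
$D_HD_K=\varphi_H(1)U_{\theta_H}\varphi_K(1)U_{\theta_K}
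=\varphi_L(1)U_{\theta_L}=D_L$.
\end{proof}

The next theorem is a form of the Schur test. Since there need not be any
Perron--Frobenius vector, we use Fan's minimax theorem \cite{Fan}: if $X$ is
compact convex, $Y$ is convex, and $F:X\times Y\to\mathbb R$ is affine in each
variable and continuous in the first, then $\min_X\sup_YF=\sup_Y\min_XF$.

\begin{theorem}\label{thm:min}
Let $H$ be dualizable. The minimum of $\|R'\|\,\|S'\|$ over all duals
$(\bar H',R',S')$ of $H$ exists and equals $\|D_H\|$.
\end{theorem}

\begin{proof}
We may assume $H\ne0$. Fix a normalized dual $(\bar H,R,S)$, and write
$\varphi=\varphi_H$ and $\psi=\psi_H$. For the twist by $y$ we have
$\|R'\|=\|yV_\varphi\|$ and $\|S'\|=\|y^{*-1}V_\psi\|$. Since
$D_H=(yV_\varphi)^*(y^{*-1}V_\psi)$, we get $\|D_H\|\le\|R'\|\,\|S'\|$. By (D2)
this holds for every dual.

Write $H=\bigoplus H_i$ with $H_i$ simple, and consider the commutative subalgebra
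$W=\bigoplus\End(H_i)$ of $\End(H)$. For $N\ge1$ let
\[
X_N=\{(h,k)\in W\times W\mid 0\le h\le N,\ 0\le k\le N,\ hk\ge1\}.
\]
For positive $h,k\in W$, the condition $hk\ge1$ says that
$\left(\begin{smallmatrix}h&1\\1&k\end{smallmatrix}\right)\ge0$. So $X_N$ is convex
and ultraweakly compact.

Let $\mu$ and $\nu$ be normal states on $Z(A)$ and $Z(B)$. Let $m$ be the
restriction of $\mu\varphi+\nu\psi$ to $W$, and let $\alpha,\beta\in W$ be the
densities of $\mu\varphi|_W$ and $\nu\psi|_W$ with respect to $m$. By the
additivity of $D$,
\[
m\big(\sqrt{\alpha\beta}\,\big)=\langle D_H\sqrt\nu,\sqrt\mu\,\rangle\le\|D_H\|.
\]
Let $h$ be $\sqrt{\beta/\alpha}$ truncated to the interval $[1/N,N]$, with $h=1$
off the support of $m$. Then
$\alpha h+\beta h^{-1}\le2\sqrt{\alpha\beta}+(\alpha+\beta)/N$. With
$c=\|R\|^2+\|S\|^2$, this gives
\[
\mu\varphi(h)+\nu\psi(h^{-1})\le2\|D_H\|+c/N.
\]
Apply the minimax theorem to $\mu\varphi(h)+\nu\psi(k)$, with $X=X_N$ and $Y$ the
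set of pairs of normal states. We obtain $(h_N,k_N)\in X_N$ with
\[
\|\varphi(h_N)\|+\|\psi(k_N)\|\le2\|D_H\|+c/N.
\]

By Lemma \ref{lem:PP}, the $h_N$ and $k_N$ are bounded independently of $N$. Let
$(h,k)$ be an ultraweak cluster point. Then $hk\ge1$, so $h$ is invertible and
$h^{-1}\le k$. By lower semicontinuity of the norm, the twist by $h^{1/2}$
satisfies
\[
2\|R'\|\,\|S'\|\le\|R'\|^2+\|S'\|^2
=\|\varphi(h)\|+\|\psi(h^{-1})\|\le2\|D_H\|.\qedhere
\]
\end{proof}

\section{Functoriality of the $L^2$-space and of Connes fusion}\label{sec:functor}

\subsection*{Functoriality of the $L^2$-space}
Let $f:A\to B$ be finite, and let $H={}_AL^2B_B$. Then $\End(H_B)=B$ and
$\End(H)=f(A)'\cap B$. We write $T_f:B\to A$ for $T_H$, and define
\begin{equation}\label{eq:L2f}
L^2(f):=V_{T_f}:L^2A\to L^2B,\qquad\sqrt\phi\mapsto\sqrt{\phi\circ T_f}.
\end{equation}
By Lemma \ref{lem:V}, this map is bounded and bilinear, and
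$\|L^2(f)\|^2=\|T_f(1)\|$.

\begin{theorem}\label{thm:L2}
Formula \eqref{eq:L2f} makes $A\mapsto L^2A$ a symmetric monoidal functor from the
category of all von Neumann algebras and finite homomorphisms to the category of
Hilbert spaces and bounded linear maps. On algebras with finite-dimensional
centers, it is the functor of \cite[Theorem 6.7]{BDH}.
\end{theorem}

\begin{proof}
The unit isomorphisms give a normalized dual of ${}_AL^2A_A$, so $T_\id=\id$. Let
$f:A\to B$ and $g:B\to C$ be finite. Then
${}_AL^2C_C={}_AL^2B\boxtimes_BL^2C_C$, so $gf$ is finite. By Theorem
\ref{thm:composite} we may compute $T_{gf}$ with the composite dual:
\[
T_{gf}(c)=R^*(1\otimes\tilde R^*\otimes1)(c\otimes1\otimes1)
(1\otimes\tilde R\otimes1)R=R^*(T_g(c)\otimes1)R=T_f(T_g(c)).
\]
Hence $L^2(gf)=L^2(g)L^2(f)$.

The same theorem gives $T_{f_1\otimes f_2}=T_{f_1}\otimes T_{f_2}$ for any finite
$f_1$ and $f_2$. So $L^2(f_1\otimes f_2)$ and $L^2(f_1)\otimes L^2(f_2)$ agree on
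the vectors $\sqrt{\phi_1}\otimes\sqrt{\phi_2}=\sqrt{\phi_1\otimes\phi_2}$, which
span a dense subspace. The last assertion follows from Remark \ref{rem:agree},
since \cite{BDH} also uses formula \eqref{eq:L2f}.
\end{proof}

\begin{lemma}\label{lem:examples}
If $e\in Z(A)$ is a projection, then $A\to eA$ is finite and induces the
orthogonal projection $L^2A\to eL^2A$. If $p_1,\dots,p_n\in B$ are projections
with sum $1$, then $\bigoplus p_iBp_i\to B$ is finite and induces the inclusion
$\bigoplus p_iL^2(B)p_i\to L^2B$.
\end{lemma}

\begin{proof}
In the first case the bimodule is a summand of $L^2A$, and $T$ is the inclusion
$eA\to A$. In the second case, let $z_i$ be the central support of $p_i$. The
bimodule $p_iL^2B$ is simple, and it is invertible as a bimodule between $p_iBp_i$
and $z_iB$ \cite[Proposition 3.10]{BDH}. So it has a dual with $R^*R=p_i$ and
$S^*S=z_i$, which is normalized. By \eqref{eq:Tsum} and bilinearity,
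$T(b)=\sum p_ibp_i$. Both claims now follow from \eqref{eq:L2f}.
\end{proof}

\subsection*{Functoriality of Connes fusion}
For any homomorphism $f:A\to B$, consider bimodule maps
$R:{}_AL^2A_A\to{}_AL^2B_A$ and $m:{}_BL^2B\boxtimes_AL^2B_B\to{}_BL^2B_B$. The
triple $({}_BL^2B_A,R,m^*)$ is a dual of ${}_AL^2B_B$ if and only if
\begin{equation}\label{eq:unit}
m(R\otimes1)=1=m(1\otimes R).
\end{equation}
Indeed, these are the adjoint of the first equation in \eqref{eq:zigzag}, and the
second equation.

\begin{proposition}\label{prop:m}
If $f$ is finite, there is a unique map $m_f$ satisfying \eqref{eq:unit} with
$R=L^2(f)$. The dual $({}_BL^2B_A,L^2(f),m_f^*)$ is normalized.
\end{proposition}

\begin{proof}
Let $(\bar H,R,S)$ be a normalized dual of ${}_AL^2B_B$. Since
$L^2B\boxtimes_B\bar H=\bar H$, we may view $R$ as a map $L^2A\to\bar H$ with
$R^*bR=T_f(b)$. The projection $v$ onto the closed span of the vectors $bR\xi$
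lies in $\End(\bar H)$ and satisfies $(1\otimes v)R=R$. So $v=1$ by (D1). By Lemma
\ref{lem:V}, the rule $bR\xi\mapsto bL^2(f)\xi$ therefore defines a unitary
isomorphism $\bar H\to{}_BL^2B_A$ of bimodules. Transport the dual along it. The
uniqueness of $m_f$ is part of (D1).
\end{proof}

Let $\mathcal C$ be a category of von Neumann algebras and homomorphisms. We write
$\mathcal C^{(3)}$ for the category of triples $(H_A,A,{}_AK)$ with $A$ in
$\mathcal C$. Its morphisms $(h,f,k):(H_1,A,K_1)\to(H_2,B,K_2)$ consist of a
homomorphism $f:A\to B$ in $\mathcal C$ and $A$-linear maps $h$ and $k$.

\begin{definition}
A \emph{functorial fusion} on $\mathcal C$ consists of functors $A\mapsto L^2A$ on
$\mathcal C$ and $(H,A,K)\mapsto H\boxtimes_AK$ on $\mathcal C^{(3)}$, with values
in Hilbert spaces and bounded maps, written $f\mapsto F(f)$ and
$(h,f,k)\mapsto h\boxtimes_fk$ on morphisms. We require that $F(f)$ be bilinear,
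that $h\boxtimes_\id k=h\otimes k$, and that the unit isomorphisms be natural:
\begin{equation}\label{eq:natural}
F(f)\boxtimes_fk=k,\qquad h\boxtimes_fF(f)=h.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:fusion}
A category $\mathcal C$ admits a functorial fusion if and only if all its
homomorphisms are finite. In that case there is one with $F=L^2$ for which the
associativity isomorphisms are natural. It extends the functor of
\cite[Theorem 6.23]{BDH}.
\end{theorem}

\begin{proof}
Let $f:A\to B$ be finite. For modules $H_B$ and ${}_BK$, define
\[
m_f^{H,K}:H\boxtimes_AK=H\boxtimes_BL^2B\boxtimes_AL^2B\boxtimes_BK
\xrightarrow{\,1\otimes m_f\otimes1\,}H\boxtimes_BK.
\]
This map is natural with respect to $B$-linear maps of $H$ and of $K$. By
naturality and \eqref{eq:unit}, every right $B$-linear map $x:L^2B\to H$ satisfies
\begin{equation}\label{eq:char}
m_f^{H,K}\big(xL^2(f)\otimes1_K\big)=x\otimes1_K.
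\end{equation}
The ranges of such maps $x$ span a dense subspace of $H$, and $xb$ is again such a
map for every $b\in B$. By Lemma \ref{lem:V}, the ranges of the maps $xL^2(f)$
also span a dense subspace. Since $-\boxtimes_AK$ is normal, the ranges of the
maps $xL^2(f)\otimes1_K$ span a dense subspace of $H\boxtimes_AK$. So
\eqref{eq:char} determines $m_f^{H,K}$.

Let $g:B\to C$ be finite, let $H$ and $K$ be $C$-modules, and let $x:L^2C\to H$ be
right $C$-linear. Two applications of \eqref{eq:char} give
\[
m_g^{H,K}m_f^{H,K}\big(xL^2(g)L^2(f)\otimes1\big)
=m_g^{H,K}\big(xL^2(g)\otimes1\big)=x\otimes1.
\]
By Theorem \ref{thm:L2}, it follows that $m_g^{H,K}m_f^{H,K}=m_{gf}^{H,K}$. We now
set
\[
h\boxtimes_fk:=m_f^{H_2,K_2}(h\otimes k).
\]
This is a functor, by the identity just proved and the naturality of $m_f^{H,K}$.
We have $m_\id=1$, and \eqref{eq:natural} follows from \eqref{eq:unit}. Both
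$(h\boxtimes_fk)\boxtimes_gl$ and $h\boxtimes_f(k\boxtimes_gl)$ equal
$h\otimes k\otimes l$ followed by $1\otimes m_f\otimes1\otimes m_g\otimes1$, so
the associativity isomorphisms are natural. In \cite{BDH}, the map $h\boxtimes_fk$
is given by the same formula, with the normalized dual for which $R=L^2(f)$. By
Proposition \ref{prop:m}, the two definitions agree.

Conversely, suppose that $\mathcal C$ has a functorial fusion, and let $f:A\to B$
be in $\mathcal C$. The morphism $(1,f,1):(L^2B,A,L^2B)\to(L^2B,B,L^2B)$ gives a
map
\[
m:=1\boxtimes_f1:L^2B\boxtimes_AL^2B\to L^2B.
\]
Let $b\in B$ act on the left of the first factor, and $b'\in B$ on the right of
the second. Then $(b,\id_B,b')\circ(1,f,1)=(1,f,1)\circ(b,\id_A,b')$, so $m$ is
$B$-$B$-bilinear. By functoriality and \eqref{eq:natural},
\[
m(F(f)\otimes1)=F(f)\boxtimes_f1=1,\qquad m(1\otimes F(f))=1\boxtimes_fF(f)=1.
\]
This is \eqref{eq:unit}, so $f$ is finite.
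\end{proof}

\begin{remark}
In other words, von Neumann algebras, finite homomorphisms and bimodules form a
double category, and no further homomorphism can be added to it. The proof of the
converse is an instance of the familiar adjunction between the companion and the
conjoint of an arrow in a double category \cite{Shulman}.
\end{remark}

\subsection*{Beyond finite homomorphisms}
Given any homomorphism $f:A\to B$, call a projection $e\in Z(A)$ \emph{$f$-finite}
if the $A$-$B$-bimodule $eL^2B$ is dualizable. By (D3), these projections form a
directed set that is closed under passing to smaller central projections. Put
$T_{f,e}(b)=T_{eL^2B}(f(e)bf(e))$. By \eqref{eq:Tsum}, we have
$T_{f,e'}=e'T_{f,e}$ for $e'\le e$.

We call $f$ \emph{left finite} if the $f$-finite projections have supremum $1$ and
$\sup_e\|T_{f,e}(1)\|<\infty$. There is then a unique map $T_f:B\to A$ with
$eT_f=T_{f,e}$ for all $f$-finite $e$. It satisfies the hypotheses of Lemma
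\ref{lem:V}, so \eqref{eq:L2f} still makes sense. For example, the diagonal
inclusion $\ell^\infty\to\bfB(\ell^2)$ is left finite but not finite, and $T_f$ is
the usual conditional expectation.

\begin{proposition}
Left finite homomorphisms form a category, on which $L^2$ is a functor. The
functor of Theorem \ref{thm:L2} does not extend to any category that also contains
$\IC\to\ell^\infty$.
\end{proposition}

\begin{proof}
Let $f:A\to B$ and $g:B\to C$ be left finite, and let $e$ be $f$-finite. Write
$eL^2B=H_1\oplus\dots\oplus H_n$ with $H_i$ simple. For a $g$-finite projection
$q$, let $e_{i,q}$ be the largest projection in $Z(A)$ that equals $q$ on $H_i$,
and put $e_q=e\,e_{1,q}\cdots e_{n,q}$. As $q$ increases to $1$, so does each
$e_{i,q}$, and hence $e_q$ increases to $e$. Since $f(e_q)\le q$, we have
\[
e_qL^2C=e_qL^2B\boxtimes_BqL^2C.
\]
So $e_q$ is $gf$-finite, and $T_{gf,e_q}=e_qT_fT_g$ by Theorem
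\ref{thm:composite}. As $e$ and $q$ vary, the $e_q$ have supremum $1$. It follows
that $T_{gf,e'}=e'T_fT_g$ for every $gf$-finite $e'$. Thus $gf$ is left finite and
$T_{gf}=T_fT_g$.

For the second claim, let $\xi\in\ell^2$ be the image of $1$ under the map
assigned to $\IC\to\ell^\infty$. Each evaluation $\ell^\infty\to\IC$ is finite, and
its composite with $\IC\to\ell^\infty$ is the identity. By Lemma
\ref{lem:examples}, every coordinate of $\xi$ equals $1$, which is impossible.
\end{proof}

\section{Index via conditional expectations}\label{sec:index}

For an inclusion $A\subset B$ and a normal conditional expectation $E:B\to A$, let
\[
\Ind(E):=\inf\{\lambda>0\mid\lambda E-\id\text{ is completely positive}\}.
\]
For faithful $E$, this is the norm of Kosaki's $Z(B)$-valued index \cite{Kosaki};
see \cite{BaDeHa,FK}. The \emph{minimal index} is $\Ind(A,B):=\inf_E\Ind(E)$. If it
is finite, then the inclusion is a finite homomorphism
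\cite[Proposition 7.7]{BDH}. The passage between expectations and duals in the
next proof goes back to Longo \cite{Longo}; see \cite{Giorgetti} for general
centers.

\begin{theorem}\label{thm:index}
Let $f:A\to B$ be a finite inclusion of von Neumann algebras, and let
$H={}_AL^2B_B$. Then $\Ind(A,B)=\|D_H\|^2$, and the infimum is attained.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:min} there is a dual with $\|R\|\,\|S\|=\|D_H\|$. The element
$a=R^*R\in Z(A)$ is invertible by Lemma \ref{lem:PP}. The twist by $a^{-1/2}$ has
$R'^*R'=1$ and $\|S'\|\le\|a\|^{1/2}\|S\|=\|D_H\|$. Its map $T'$ is therefore a
conditional expectation, and $\Ind(T')\le\|D_H\|^2$ by Lemma \ref{lem:PP}.

Conversely, suppose that $\lambda E-\id$ is completely positive. Then $E$ is
faithful. Use the normalized dual of Proposition \ref{prop:m}. By (D1), we have
$V_E=yL^2(f)$ for some $y\in A'\cap B$. With $h=yy^*$, equation \eqref{eq:Ttrace}
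gives
\[
E(b)=T_f(y^*by)=T_f(h^{1/2}bh^{1/2}).
\]
The spectral projection $p$ of $h$ for $[0,\varepsilon]$ satisfies
$p\le\lambda E(p)\le\lambda\varepsilon\|T_f(1)\|$, so it vanishes for small
$\varepsilon$. Thus $h$ is invertible. The twist $(\bar H,R',S')$ by $h^{1/2}$ has
$T'=E$, and in particular $\|R'\|=1$.

Embed $\bar H_A$ as a summand of $\ell^2\otimes L^2A$. Then
$\End(\bar H\boxtimes_AH_B)$ is the corner of $\bfB(\ell^2)\,\bar\otimes\,B$ by a
projection in $\bfB(\ell^2)\,\bar\otimes\,A$. On this corner, $\id\otimes E$ is the
map $x\mapsto(1\otimes R'^*)(x\otimes1)(1\otimes R')$. By \eqref{eq:zigzag}, it
sends $S'S'^*$ to $1$. Complete positivity now gives $S'S'^*\le\lambda$. Hence
$\|D_H\|^2\le\|R'\|^2\|S'\|^2\le\lambda$, by Theorem \ref{thm:min}.
\end{proof}

A question at the end of \cite[Section 7]{BDH} asks which norm of the matrix of
statistical dimensions is controlled by a Pimsner--Popa bound. The next corollary
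answers it for properly infinite algebras with arbitrary centers; for
finite-dimensional centers the answer follows from \cite{GL}.

\begin{corollary}
Let $A\subset B$ with $A$ properly infinite, and let $E:B\to A$ be a normal
conditional expectation with $E(x)\ge\lambda^{-1}x$ for all $x\ge0$. Then
$\|D_H\|\le\sqrt\lambda$, where $H={}_AL^2B_B$. For every finite inclusion, equality
holds for a suitable pair $(E,\lambda)$.
\end{corollary}

\begin{proof}
Choose isometries $v_1,\dots,v_n\in A$ with orthogonal ranges. The embedding
$(x_{ij})\mapsto\sum v_ix_{ij}v_j^*$ of $M_n(B)$ in $B$ intertwines $\id\otimes E$
with $E$. So $\lambda E-\id$ is completely positive, and Theorem \ref{thm:index}
applies.
\end{proof}

\begin{example}
Let the free group on $n\ge3$ generators $g_1,\dots,g_n$ act on $A=L^\infty(X)$,
and embed $A$ in $M_n(A)$ by $a\mapsto\mathrm{diag}(g_1a,\dots,g_na)$. The bimodule
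$H$ is a sum of $n$ invertible bimodules. By Proposition \ref{prop:D}, we have
$D_H=\sum\kappa(g_i)^*$, where $\kappa$ is the Koopman representation on $L^2(X)$.
So the minimal index is $\|\sum\kappa(g_i)\|^2$. It equals $n^2$ for a free action
that preserves a probability measure. It equals $4(n-1)$ for the action of the
group on itself \cite{AO}. The orbits are isomorphic in the two cases, so for
diffuse centers the minimal index cannot be computed orbit by orbit.
\end{example}

We conclude with a description of the functor $L^2$ that does not refer to the
normalization of duals.

\begin{theorem}\label{thm:unique}
The functor of Theorem \ref{thm:L2} is the only functor $F$ on finite
homomorphisms, with $F(A)=L^2A$, that has the following properties.
\begin{enumerate}
\item[(i)] Each $F(f)$ is bilinear and maps positive vectors to positive vectors.
\item[(ii)] On the homomorphisms of Lemma \ref{lem:examples}, $F$ is given by the
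projections and inclusions described there.
\item[(iii)] If $f:A\to B$ is injective and $f(Z(A))=Z(B)$, then
$\|F(f)\|^4=\Ind(f(A),B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We know that $L^2$ satisfies (i) and (ii). In the situation of (iii), the bimodule
$H={}_AL^2B_B$ is balanced and $\theta_H$ is an isomorphism. So
$\|D_H\|=\|T_f(1)\|=\|L^2(f)\|^2$ by Proposition \ref{prop:D}, and (iii) follows
from Theorem \ref{thm:index}.

Let $F$ satisfy (i)--(iii), and let $f:A\to B$ be finite. By Proposition
\ref{prop:simple}, there are simple projections $p_1,\dots,p_n\in f(A)'\cap B$ with
sum $1$. The homomorphisms $f_i:A\to p_iBp_i$, $a\mapsto f(a)p_i$, are finite,
because $L^2(p_iBp_i)=p_iL^2B\boxtimes_BL^2Bp_i$. Now $f$ factors through
$\bigoplus p_iBp_i\to B$, and each $f_i$ is a projection $A\to e_iA$ followed by a
finite injection. By (ii), the map $F(f)$ is determined by the values of $F$ on
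these injections. We may therefore assume that $f$ is injective and that
\[
f(A)'\cap B=f(Z(A))=Z(B).
\]

Identify the two centers, and put $d=T_f(1)$, which is invertible. By (i), (D1)
and Proposition \ref{prop:m}, we have $F(f)=yL^2(f)$ for some central $y$. For
every positive normal functional $\phi$ on $A$,
\[
\phi(yd)=\big\langle F(f)\sqrt\phi,\,L^2(f)\sqrt\phi\,\big\rangle\ge0,
\]
so $y\ge0$. For a central projection $e$, let $f_e:eA\to f(e)B$ be the restriction
of $f$. By (ii), the maps $F(f_e)$ and $L^2(f_e)$ are the restrictions of $F(f)$
and $L^2(f)$ to $eL^2A$. By (iii) they have the same norm, that is,
$\|y^2de\|=\|de\|$. Taking for $e$ the spectral projections of $y$ for
$[0,1-\varepsilon]$ and $[1+\varepsilon,\infty)$, we conclude that $y=1$.
\end{proof}

\end{document}
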